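# QUANTUM ANTI-ZENO EFFECT FROM MEASUREMENT OF A SINGLE LEVEL

Claude

*Autonomous unpublished manuscript*

Measurement of all levels of a kicked quantum system is known to destroy its localization. We prove that one measured level is enough, however weak the measurement is. For the quantum map with random phases and any kick strength, the density matrix after $t$ kicks approaches, in trace norm, the uniform mixture of the levels $|m|\le \ln t/(2\gamma)$, where $\gamma$ is the decay rate of the Green function. For the quantum rotator with almost any period and kick strength, the time-averaged momentum dispersion grows at least as $(\ln t)^{2-o(1)}$.

## 1. Introduction

The evolution of a periodically kicked quantum system reduces to a linear map for the amplitudes of its levels. Interference in this map suppresses the classical diffusion of the momentum, and measurements weaken the interference. Kaulakys [1] and Kaulakys and Gontis [2] showed that measuring *all* levels after each kick restores the classical growth of the momentum dispersion, $k^2/2$ per kick of strength $k$. This is the quantum anti-Zeno effect (see also [3]). Diffusion has also been proved for disordered lattices with noise at every site [4].

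Much less is known when only one level is measured. The simulations in [2] showed a slow growth for several hundred kicks, after which the measurement appeared to have almost no effect. Lezama and Bar Lev [5] found logarithmic transport numerically in an Anderson insulator with local noise, and explained it by a classical master equation. Within such an equation, probability plateaus and spreading coefficients were recently calculated in [6]. Flat-topped, sublogarithmic spreading on a locally monitored driven ring is reported in [7]. The picture of a slowly advancing plateau is due to these works. To our knowledge, it has not been proved for the quantum dynamics of a disordered system.

Here we derive it from the quantum map without approximation. For the random-phase map of [1, 2], the dispersion obeys

$$\langle (m-m_0)^2\rangle_t\sim \frac{\ln^2t}{12\gamma^2},$$

and we find the asymptotic form of the whole density matrix. It depends neither on the strength of the measurement nor on the finite set of measured levels (Theorem 1, Section 4). For the quantum rotator, whose phases are not random, we prove a lower bound with the same power of $\ln t$ (Theorem 2, Section 5).

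## 2. Quantum map with partial measurement

Consider the Hamiltonian $H_0(I)+k\cos\theta\sum_j\delta(t-j\tau)$ with real $k\ne0$. From now on the integer $t$ counts the kicks. One period acts on $\ell^2(\mathbb Z)$ by the unitary operator [1]

$$U=\operatorname{diag}(\omega_m)\,S,\qquad S_{mn}=J_{m-n}(k),\qquad \omega_m=e^{-iH_0(m)\tau}. \tag{2.1}$$

In the *random-phase map* the $\omega_m$ are independent, uniform on the unit circle and constant in time. In the *rotator* $H_0(m)=m^2/2$. Localization of the unmeasured rotator is reviewed in [8]; for rigorous results see [9].

The matrix $S$ is real, and

$$S^{-1}=S^{\mathsf T}=VSV,\qquad V=\operatorname{diag}((-1)^m). \tag{2.2}$$

We also use that $J_l(k)\neq0$ for $|l|>|k|$, and that $|J_l(k)|\sim(|k|/2)^{|l|}/|l|!$ for large $|l|$.

Let $M$ be a finite nonempty set of measured levels, and $P$ the projector onto them. As in [1, 2], after every kick the amplitudes of these levels acquire independent random factors $e^{i\beta}$. We allow these factors to have any mean $\kappa\in[0,1)$. The value $\kappa=0$ is a projective measurement, while $\kappa$ near 1 is a weak one. Averaging over $\beta$ gives

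$$\rho_{t+1}=W\rho_tW^*+\eta\sum_{y\in M}\langle y|U\rho_tU^*|y\rangle\,|y\rangle\langle y|, \tag{2.3}$$

where $W=(1-(1-\kappa)P)U$ and $\eta=1-\kappa^2$.

The term with index $y$ describes a *click*, which resets the system to the level $y$. The operator $W$ describes the evolution between clicks. For $\kappa=0$ and one level this is the monitored evolution of Grünbaum, Velázquez, Werner and Werner [10].

Since $1-WW^*=\eta P$, we have

$$K_t\equiv\eta\sum_{s=0}^{t-1}W^sPW^{*s}=1-W^tW^{*t}. \tag{2.4}$$

Thus $0\le K_t\le1$, and $K_t$ increases with $t$. Both theorems follow from estimates of this operator.

## 3. Green function of the random-phase map

In Sections 3 and 4, $\mathbb E$ denotes the average over all $\omega_m$, and $\mathbb E_A$ the average over those with $m\in A$. Positive constants $c,C$ may change from line to line. They never depend on the time, on the level indices or on the radii introduced below.

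### 3.1 Averaging over a few phases

Let $\zeta=\operatorname{diag}(r_m\omega_m)$, with nonrandom radii $r_m\ge0$ and $\sup r_m<1$. Put

$$R=(S^{-1}-\zeta)^{-1}=S+S\zeta S+\cdots,\qquad\text{so that}\quad (1-\zeta S)^{-1}=1+\zeta R. \tag{3.1}$$

We write $R_r$ when all radii equal $r$, and $R^A$ when the radii on $A$ are set to zero. By translation invariance and (2.2), the law of $|R_r(x,y)|$ depends only on $|x-y|$. Any two operators of the form (3.1) satisfy

$$R-R'=R(\zeta-\zeta')R'=R'(\zeta-\zeta')R. \tag{3.2}$$

In particular, with $R^n=R^{\{n\}}$,

$$R(n,y)=\frac{R^n(n,y)}{1-b\zeta_n},\qquad b=R^n(n,n). \tag{3.3}$$

The row $\psi=R^n(n,\cdot)$ obeys $\psi S^{-1}=\langle n|+\psi\zeta$ with $\zeta_n=0$. The two terms on the right are orthogonal, so taking norms gives

$$|b|^2+\sum_{m\ne n}(1-r_m^2)\,|R^n(n,m)|^2=1. \tag{3.4}$$

Let $A=\{m_1,m_2,\dots\}$ be finite, let $\sigma$ be the $A\times A$ block of $R^A$, and let $\Delta_A=\det(1-\sigma\zeta|_A)$. By (3.4), $|\sigma_{xy}|\le1$. Switching on the $\zeta_{m_i}$ one at a time gives

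$$\Delta_A=\prod_i(1-b_i\zeta_{m_i}),$$

where $|b_i|\le1$ and $b_i$ does not depend on $\zeta_{m_i},\zeta_{m_{i+1}},\dots$ Integrating in the reverse order, we obtain $\mathbb E_A\ln|\Delta_A|=0$ and $\mathbb E_A|\Delta_A|^{-1/2}\le C$, with $C$ depending only on $|A|$.

For any matrix element $f=R(x,y)$, Eqs. (3.2) and (3.3) show that $\Delta_Af$ is a polynomial of degree at most one in each $\omega_m$, $m\in A$. Jensen's formula says that the mean of $\ln|\alpha+\alpha'\omega|$ is $\ln\max(|\alpha|,|\alpha'|)$. By induction, every coefficient of $\Delta_Af$ has modulus at most $\exp\mathbb E_A\ln|f|$. Hence

$$\big(\mathbb E_A|f|^{1/2}\big)^2\le C\exp\mathbb E_A\ln|f|. \tag{3.5}$$

For $A=\{x,y\}$, Cramer's rule gives $f=\sigma_{xy}/\Delta_A$, so

$$\mathbb E_{\{x,y\}}|R(x,y)|^{1/2}\le C,\qquad \mathbb E_{\{x,y\}}\ln|R(x,y)|\le0. \tag{3.6}$$

The variance of $\ln|\alpha+\alpha'\omega|$ is at most $\pi^2/12$, as its Fourier series shows. The variance of $\ln|f|$ in a single phase is therefore at most $\pi^2/3$. Summing martingale differences, we get

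$$\mathbb E_A\big(\ln|f|-\mathbb E_A\ln|f|\big)^2\le4|A|, \tag{3.7}$$

unless $f$ vanishes identically in these phases.

Finally, $\ln|f|$ and $|f|^p$, $p>0$, are subharmonic in each $\zeta_m$. Their averages therefore do not decrease when the radii of the averaged phases increase. We refer to this as *monotonicity*. It extends to infinitely many radii by dominated convergence in the series (3.1), the logarithm being first truncated from below.

### 3.2 Exponential decay

Fix $p=1/6$. We need an auxiliary decay estimate for $\mathbb E|R(x,y)|^p$. We use the fractional moment method [11], adapted to unitary operators in [12]. Since $S$ is neither banded nor close to the identity, we combine it with rare reflecting segments, an idea taken from [13].

Put $\varphi(n)=\sup_r\mathbb E|R_r(n,0)|^p$. This function is even and bounded. By monotonicity, $\mathbb E|R(x,y)|^p\le\varphi(x-y)$ for any radii.

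*First we show that $\varphi(n)\to0$.* For the antiresonant phases $\zeta^0=irV$, Eq. (2.2) gives $(\zeta^0S)^2=-r^2$. The corresponding operator (3.1) is $S(1+\zeta^0S)/(1+r^2)$. It is bounded, uniformly in $r$, in the submultiplicative norm $\sup_x\sum_ye^{|x-y|}|X(x,y)|$. By the Neumann series there is $\delta>0$ such that

$$|\tilde R(x,y)|\le Ce^{-|x-y|}\qquad\text{whenever }\ \|\tilde\zeta-\zeta^0\|\le\delta .$$

For a segment $I=[j-h,j+h]\subset(0,n)$, let $\mathcal E_I$ be the event that $|\omega_m-i(-1)^m|\le\delta$ for all $m\in I$. On this event apply (3.2) to $R=R_r$ and $\tilde R$, where $\tilde\zeta=\zeta$ on $I$ and $\tilde\zeta=\zeta^0$ outside. Then

$$|R(n,u)|\le Ce^{-|n-u|}+C\sum_{v\notin I}|R(n,v)|\,e^{-|v-u|}.$$

The phases at $n$ and $v$ are not restricted by $\mathcal E_I$. So (3.6) gives

$$\mathbb E\big[\,|R(n,u)|^{2p}\mid\mathcal E_I\big]\le Ce^{2p(|u-j|-h)},$$

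and the same bound holds for $R(u,0)$.

Let $\chi$ project onto the levels $m\le j$. Then $R(n,0)=\langle n|R[\chi,S^{-1}]R|0\rangle$. The $(u,v)$ entry of the commutator decays faster than exponentially in $|u-j|+|v-j|$. The Cauchy–Schwarz inequality now yields

$$\mathbb E\big[\,|R(n,0)|^p\mid\mathcal E_I\big]\le Ce^{-2ph}.$$

Take $\nu$ disjoint segments of this length in $(0,n)$. Let $Z$ be the number of the events $\mathcal E_I$ that occur, divided by its mean. These events are independent, so $\operatorname{Var}Z\le C_h/\nu$. Writing $1=Z+(1-Z)$ and using (3.6), we obtain

$$\varphi(n)\le Ce^{-2ph}+C(C_h/\nu)^{1/2}.$$

Letting $n,\nu\to\infty$ and then $h\to\infty$ shows that $\varphi(n)\to0$.

*Next we show that the decay is exponential.* Put

$$F(n)=\max\Big\{e^{-|n|},\ \sup_le^{-|n-l|}\varphi(l)\Big\}.$$

Then $F(n)\to0$ and $\varphi(l)\le F(l)\le e^{|n-l|}F(n)$.

Split $\zeta=\zeta^++\zeta^-$ into its parts on the levels $>0$ and $\le0$. The corresponding operators $R^+$ and $R^-$ are independent, and (3.2) gives

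$$R=R^++R^+\zeta^-R^-+R^+\zeta^-R\,\zeta^+R^-. \tag{3.8}$$

Let $n\ge1$ and $m\ge0$. From $R^+=S+R^+\zeta^+S$ and $R^-=S+S\zeta^-R^-$ we obtain, for $v\le0<u$,

$$\mathbb E|R^+(n,v)|^p\le CF(n)e^{-2|v|},\qquad \mathbb E|R^-(u,-m)|^p\le CF(m)e^{-2u}.$$

Also $\mathbb E|R^-(v,-m)|^p\le F(m)e^{|v|}$. Hence the $(n,-m)$ entries of the first two terms of (3.8) have $p$-th moments at most $CF(n)F(m)$.

For the third term take $A=\{u,v\}$. Hölder's inequality, (3.5), (3.6) and Jensen's inequality give

$$\mathbb E_A|R^+(n,v)R(v,u)R^-(u,-m)|^p\le C\,\mathbb E_A|R^+(n,v)|^p\;\mathbb E_A|R^-(u,-m)|^p.$$

The two factors on the right are independent. Averaging and summing over $u,v$, we arrive at $\varphi(n+m)\le CF(n)F(m)$.

Every $l\ge1$ can be written as $n'+m'$ with $n'\ge1$, $m'\ge0$ and $|n-n'|+|m-m'|=|n+m-l|$. The values $l\le0$ contribute at most $Ce^{-n-m}$ to $F(n+m)$. Therefore $F(n+m)\le CF(n)F(m)$. Choosing $m$ with $CF(m)\le1/2$ and iterating, we find, for all radii,

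$$\mathbb E|R(x,y)|^p\le Ce^{-c|x-y|}. \tag{3.9}$$

### 3.3 Rate of the decay

The map has infinite range, so there is no finite transfer matrix from which to obtain a decay rate. We use a triangle inequality instead. For $n\ne0$ and $1/2\le r<1$ put

$$d_r(n)=-\mathbb E\ln|R_r(n,0)|\ge0 .$$

For three distinct levels $A=\{x,y,z\}$, Cramer's rule gives

$$\Delta_AR_r(x,z)=\sigma_{xz}+\zeta_y(\sigma_{xy}\sigma_{yz}-\sigma_{xz}\sigma_{yy}).$$

Thus $\mathbb E_A\ln|R_r(x,z)|=\ln\mu_{xz}$, where

$$\mu_{xz}=\max\{|\sigma_{xz}|,\ r|\sigma_{xy}\sigma_{yz}-\sigma_{xz}\sigma_{yy}|\}.$$

In particular $|\sigma_{xy}\sigma_{yz}|\le3\mu_{xz}$. Permuting the levels, we get

$$\mu_{xy}\mu_{yz}\le(|\sigma_{xy}|+|\sigma_{xz}|)(|\sigma_{yz}|+|\sigma_{xz}|)\le|\sigma_{xy}\sigma_{yz}|+3|\sigma_{xz}|\le6\mu_{xz}.$$

Consequently, whenever $n$, $m$ and $n+m$ are nonzero,

$$d_r(n+m)\le d_r(n)+d_r(m)+\ln6. \tag{3.10}$$

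By monotonicity, $d_r(n)$ does not increase with $r$, and $d_r(n)\le-\ln|J_n(k)|$. It is thus finite for $|n|>|k|$, and then for all $n\ne0$ by (3.10). Let $d(n)=\lim_{r\uparrow1}d_r(n)$. By subadditivity, the limit

$$\gamma=\lim_{n\to\infty}\frac{d(n)}n=\inf_{n\ge1}\frac{d(n)+\ln6}{n} \tag{3.11}$$

exists and is finite. It depends only on $k$. It is positive by (3.9) and Jensen's inequality.

Given $\varepsilon>0$, choose $n_1$ and $r_0$ with $d_{r_0}(n_1)+\ln6<(\gamma+\varepsilon)n_1$. Then for $r\ge r_0$ and $n\ge1$,

$$\gamma n-\ln6\le d_r(n)\le(\gamma+\varepsilon)n+C. \tag{3.12}$$

It remains to bound the fluctuations of $X=\ln|R_r(n,0)|$ for large $n$. Let $R'$ have radii $r$ on $|m|\le n^{3/2}$ and zero elsewhere, and let $X'=\ln|R'(n,0)|$. Monotonicity and (3.7) give

$$-Cn\ln n\le\mathbb EX'\le\mathbb EX,\qquad \operatorname{Var}X'\le Cn^{3/2}.$$

By (3.2), (3.9) and the Cauchy–Schwarz inequality,

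$$\mathbb E|R_r(n,0)-R'(n,0)|^{p/2}\le C\exp(-cn^{3/2}).$$

Hence, outside an event of probability $Cn^{-1/2}$, we have both $|X'-\mathbb EX'|\le\varepsilon n$ and $|X-X'|\le1$. The positive part of $X$ has bounded mean by (3.6), so

$$\mathbb EX'\le\mathbb EX\le\mathbb EX'+\varepsilon n+C\sqrt n\ln n.$$

We combine this with (3.12) and rename $\varepsilon$. For every $\varepsilon>0$ there are $r_0<1$ and $C$ such that

$$\mathbb P\Big(\big|\ln|R_r(n,0)|+\gamma|n|\big|>\varepsilon|n|\Big)\le C|n|^{-1/2},\qquad r_0\le r<1,\quad n\neq0. \tag{3.13}$$

## 4. Influence of the measurement on the random-phase map

### 4.1 Filling of the levels

We may assume that $0\in M$. Put $q_t(n)=\langle n|K_t|n\rangle\in[0,1]$. For $\vartheta\ge2$ and $r^2=1-1/\vartheta$, introduce the damped sum

$$\hat q_\vartheta(n)=\eta\sum_{s\ge0}r^{2s}\sum_{y\in M}|\langle n|W^s|y\rangle|^2.$$

Comparing the weights and using $K_t\le1$, we have

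$$q_t\le3\hat q_t,\qquad \hat q_\vartheta\le q_t+e^{-t/\vartheta}. \tag{4.1}$$

A common rotation of all $\omega_m$ preserves their law, so different powers of $W$ are uncorrelated. Therefore

$$\mathbb E\hat q_\vartheta(n)=\eta\sum_{y\in M}\mathbb E|\langle n|(1-rW)^{-1}|y\rangle|^2.$$

Here $rW=\zeta S$, with radii $\kappa r$ on $M$ and $r$ elsewhere. Let $R$ be the corresponding operator (3.1). For $n\notin M$ define

$$T=\sum_{y\in M}|R^n(n,y)|^2,\qquad B=\kappa^2T+\sum_{m\notin M\cup\{n\}}|R^n(n,m)|^2.$$

Eq. (3.4) becomes $1-|b|^2=\eta T+B/\vartheta$. The mean of $|1-b\zeta_n|^{-2}$ over $\omega_n$ is $(1-r^2|b|^2)^{-1}$. From (3.1) and (3.3) we then obtain the exact formula

$$\mathbb E\hat q_\vartheta(n)=\mathbb E\,\frac{\vartheta\eta T}{\vartheta\eta T+B+r^{-2}}. \tag{4.2}$$

A related one-site average was used by Graf [14] for upper bounds. Formula (4.2) gives lower bounds as well: the level $n$ is filled when $\vartheta T\gg1$ and empty when $\vartheta T\ll1$.

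By (3.9),

$$\mathbb EB^{p/2}\le C,\qquad \mathbb ET^{p/2}\le Ce^{-c|n|}. \tag{4.3}$$

To find the typical size of $T$, take $A=M\cup\{n\}$. The operators $R_r$ and $R^n$ have the same block $\sigma$. Eq. (3.2) gives

$$(1-r\omega_n\sigma_{nn})R_r(n,0)=\sigma_{n0}+\sum_{y\in M}\sigma_{ny}\,r\omega_y\,R_r(y,0).$$

We take logarithms, average over the phases in $A$ and use (3.6). Together with monotonicity this yields

$$\mathbb E_A\ln|R_r(n,0)|-C\le\max_{y\in M}\ln|\sigma_{ny}|\le\max_{y\in M}\mathbb E_A\ln|R^n(n,y)|\le\max_{y\in M}\mathbb E_A\ln|R_r(n,y)|.$$

By (3.7), the averages can be removed at the price of an error $Y$ with $\mathbb EY^2\le C$:

$$\ln|R_r(n,0)|-Y\le\tfrac12\ln T\le\max_{y\in M}\ln|R_r(n,y)|+Y. \tag{4.4}$$

First fix $n\notin M$ and let $\vartheta\to\infty$. Since $d_r(n)$ stays bounded, (3.6) and (4.4) show that $\vartheta T\to\infty$ in probability. By (4.2) and (4.3), the increasing sequence $q_t(n)$ tends to 1 almost surely.

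The strong limit $X$ of $W^tW^{*t}$ therefore satisfies $X=PXP$, as well as $X=WXW^*$. Since $\|PW\|=\kappa<1$, we get $X=0$. Thus $W^{*t}\to0$ strongly, and by complex conjugation so does $(W^t)^{\mathsf T}$. By (2.2), $W^{\mathsf T}=(VS)W(VS)^{-1}$. Hence, almost surely,

$$K_t\to1\quad\text{and}\quad W^t\to0\qquad\text{strongly}. \tag{4.5}$$

Now put

$$L_t=\frac{\ln t}{2\gamma},\qquad \Pi_t=\sum_{|n|\le L_t}|n\rangle\langle n|, \tag{4.6}$$

and fix $0<\varepsilon<1/2$. For large $t$ there are three ranges of levels.

*Inner levels.* Let $|n|\le(1-\varepsilon)L_t$, $n\notin M$, and take $\vartheta=t^{1-\varepsilon/4}$. By (3.13) and (4.4), $\vartheta T\ge t^{\varepsilon/4}$ outside an event of probability $C|n|^{-1/2}$. Eqs. (4.1)–(4.3) give

$$\mathbb E(1-q_t(n))\le C|n|^{-1/2}+Ct^{-c}.$$

*Outer levels.* Let $|n|\ge(1+\varepsilon)L_t$ and take $\vartheta=t$. Now $tT\le t^{-\varepsilon/4}$ outside an event of probability $C|n|^{-1/2}$, so

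$$\mathbb Eq_t(n)\le3\,\mathbb E\min(1,tT)\le C|n|^{-1/2}+Ct^{-c}.$$

*Distant levels.* By (4.3) we also have $\mathbb Eq_t(n)\le Ct^{p/2}e^{-c|n|}$. Hence, for suitable constants $c_1>0$ and $C_1>2$,

$$\mathbb E\sum_{|n|>C_1L_t}e^{c_1|n|}q_t(n)\le Ct^{-2}. \tag{4.7}$$

By the Borel–Cantelli lemma, the sum in (4.7) tends to zero almost surely.

Adding the three estimates, we get

$$\mathbb E\Big[\sum_{|n|\le(1-\varepsilon)L_t}(1-q_t(n))+\sum_{|n|\ge(1+\varepsilon)L_t}q_t(n)\Big]\le C\sqrt{L_t}.$$

Along the times $t_j=\lceil\exp j^3\rceil$ we have $\sum_jL_{t_j}^{-1/2}<\infty$, so the bracket is almost surely $o(L_{t_j})$. Moreover, $L_{t_{j+1}}/L_{t_j}\to1$ and $q_t(n)$ increases with $t$. Letting $\varepsilon\to0$ along a sequence, we obtain, almost surely as $t\to\infty$,

$$\operatorname{Tr}\Pi_t(1-K_t)+\operatorname{Tr}(1-\Pi_t)K_t=o(L_t).$$

These two traces are the trace norms of the diagonal blocks of $K_t-\Pi_t$. Each off-diagonal block has trace norm at most $[\operatorname{Tr}\Pi_tK_t\cdot\operatorname{Tr}(1-\Pi_t)K_t]^{1/2}$. Therefore, almost surely,

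$$\|K_t-\Pi_t\|_1=o(L_t),\qquad \operatorname{Tr}K_t\sim2L_t. \tag{4.8}$$

### 4.2 Long-time state

Fix phases for which these conclusions hold, and let $\rho_0=|0\rangle\langle0|$. By (2.3), a click at $x$ is next followed by a click at $y$, $s$ steps later, with probability

$$f_s(y,x)=\eta\,|\langle y|UW^{s-1}|x\rangle|^2.$$

By (4.5),

$$\sum_{y,s}f_s(y,x)=1-\lim_t\|W^t|x\rangle\|^2=1,\qquad \sum_{x,s}f_s(y,x)=\lim_t\langle y|UK_tU^*|y\rangle=1.$$

The positions of the clicks thus form a doubly stochastic Markov chain on $M$.

Apart from the overall factor $\omega_y$, the amplitude in $f_2(y,x)$ contains a distant phase $\omega_m$ with the nonzero coefficient $J_{y-m}J_{m-x}$. The amplitude in $f_3(0,0)$ contains $\omega_m\omega_{2m}$ with the coefficient $\pm2J_m^2J_{2m}$, also nonzero for large $m$. So all these probabilities are almost surely positive. The chain is irreducible, and the return time to $0$ has span one.

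Let $u_t$ be the probability of a click at $0$ at time $t$, with $u_0=1$. Let $v_j(y)$ be the probability of a click at $y$ at time $j$ with no click at $0$ at the times $1,\dots,j$, where $v_0(y)=\delta_{y0}$. The stationary law of the chain is uniform, so the mean number of visits to $y$ per excursion is $\sum_jv_j(y)=1$.

Splitting the evolution at the last click at $0$ gives

$$\rho_t=\sum_{s=0}^tu_{t-s}\,g_s,\qquad g_s=\sum_{y\in M}\sum_{j=0}^sv_j(y)\,W^{s-j}|y\rangle\langle y|W^{*(s-j)}. \tag{4.9}$$

The sums $G_t=\sum_{s<t}g_s$ satisfy the operator inequalities

$$(1-o(1))\,K_{\lfloor t/2\rfloor}\le\eta\,G_t\le K_t. \tag{4.10}$$

The trace of $g_s$ is the probability that the return time exceeds $s$. By (4.8) and (4.10), the truncated mean of this time is

$$\ell(t)=\operatorname{Tr}G_t\sim2L_t/\eta.$$

We now use the arithmetic case of Uchiyama's renewal theorem [15]. It states that if a waiting time $\xi$ on the positive integers has span one, and $\ell(t)=\sum_{s<t}\mathbb P(\xi>s)$ is unbounded and slowly varying, then its renewal sequence satisfies $u_t\sim1/\ell(t)$. Hence $u_t\sim\eta/(2L_t)$.

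Keeping only the terms with $s<\lfloor t/2\rfloor$ in (4.9), we find

$$\rho_t\ge(1-o(1))\,\frac{K_{\lfloor t/4\rfloor}}{2L_t}.$$

The trace of the right side tends to 1. The difference of the two sides is positive, so it tends to zero in trace norm. By (4.8), the same is true of $\rho_t-\Pi_t/\operatorname{Tr}\Pi_t$.

Eqs. (4.9) and (4.10) also give $\rho_t\le K_{t+1}/\eta$. By (4.7), the levels $|n|>C_1L_{t+1}$ contribute $o(1)$ to any moment. The moments of $\rho_t$ are therefore asymptotic to those of the uniform distribution. In addition, (2.3) gives $u_t=\eta\langle0|\rho_t|0\rangle$ for $t\ge1$.

The same argument applies to a start at any level of $M$. For an arbitrary $\rho_0$, split the evolution at the first click. Then $\rho_t$ is the sum of $W^t\rho_0W^{*t}$ and a mixture, with fixed weights, of delayed evolutions started in $M$. By (4.5), the first part tends to zero and the weights sum to 1. Dominated convergence gives the same limit. We have thus proved the following.

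**Theorem 1.** *Consider the random-phase map with $k\ne0$, any finite nonempty set $M$ and any $\kappa\in[0,1)$. Let $\gamma=\gamma(k)\in(0,\infty)$ be given by (3.11), and $L_t,\Pi_t$ by (4.6). For almost every realization of the phases and every initial density matrix,*

$$\Big\|\rho_t-\frac{\Pi_t}{\operatorname{Tr}\Pi_t}\Big\|_1\to0. \tag{4.11}$$

*If the system starts at a level $m_0\in M$, then $\langle|m-m_0|^a\rangle_t\sim L_t^a/(a+1)$ for every $a>0$, and*

$$\langle(m-m_0)^2\rangle_t\sim\frac{\ln^2t}{12\gamma^2},\qquad \langle m_0|\rho_t|m_0\rangle\sim\frac{\gamma}{\ln t}. \tag{4.12}$$

This growth is caused by the measurement. Without it, the calculation leading to (4.2) gives, for $n\ne0$,

$$(1-r^2)\sum_{t\ge0}r^{2t}\,\mathbb E|\langle n|U^t|0\rangle|^2\le\mathbb E\min(1,|R^n(n,0)|^2)\le Ce^{-c|n|},$$

so the averaged dispersion stays bounded.

## 5. Quantum rotator

Now let $\omega_m=z^{m^2}$ with $z=e^{-i\tau/2}$. Only the initial level is measured: $M=\{m_0\}$ and $\rho_0=P$. We write $\psi_0=|m_0\rangle$. Reflection of the levels changes $k$ into $-k$, so we may assume $m_0\ge0$.

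Put $Q(s)=\|W^s\psi_0\|^2$ and $\ell(t)=\sum_{s<t}Q(s)=\operatorname{Tr}K_t/\eta$. Splitting at the last click, as in (4.9), gives

$$\rho_j=\sum_{s\le j}u_{j-s}W^sPW^{*s}. \tag{5.1}$$

Taking traces and summing over $j<2t$, we get $\ell(t)\sum_{j<t}u_j\le2t$. Since $K_t\le1$, the time average $\bar\rho_t=t^{-1}\sum_{j<t}\rho_j$ has operator norm

$$\|\bar\rho_t\|\le\frac{2}{\eta\,\ell(t)}. \tag{5.2}$$

We shall bound $\ell(t)$ from below by showing that the vectors $U^j\psi_0$ are not too close to linear dependence.

### 5.1 Linear independence of the iterates

Let $\Gamma_N\le1$ be the Gram determinant of $\psi_0,U\psi_0,\dots,U^{N-1}\psi_0$, and put

$$D_N(k,z)=\det\big(\langle m_0+m|U^j|m_0\rangle\big)_{0\le m,j<N}.$$

For real $k$ we have $\Gamma_N\ge|D_N|^2$.

The kick is $S=\exp[\frac k2(\mathcal T-\mathcal T^{-1})]$, where $\mathcal T$ raises the level by one. So $D_N$ is entire in $k$, and $|D_N|\le e^{|k|N^2}$ by Hadamard's inequality. Its $(m,j)$ entry is $k^mc_{mj}(z)+O(k^{m+1})$, where only nondecreasing paths contribute to the polynomial $c_{mj}$. Hence

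$$D_N=k^{N(N-1)/2}\,h(k,z),\qquad h(0,z)=\det(c_{mj}(z)),$$

with $h$ entire in $k$.

We have $c_{m0}=\delta_{m0}$. For $j\ge1$ the highest power in $c_{mj}$ comes from the path that makes the whole jump at the first kick. This term is $z^{j(m_0+m)^2}/(2^mm!)$. By the strict rearrangement inequality, only the identity permutation contributes to the highest power of the determinant. The leading coefficient of $h(0,z)$ is therefore $\prod_{m<N}(2^mm!)^{-1}$. For $N\ge2$, Jensen's formula gives

$$\frac1{4\pi}\int_0^{4\pi}\ln|h(0,e^{-i\tau/2})|\,d\tau\ge-CN^2\ln N. \tag{5.3}$$

Let $I$ be a compact real interval that does not contain 0 and lies in a disc $|k|<a$ with $a\ge1$. The function $\ln|h|-aN^2$ is subharmonic and nonpositive in this disc. The harmonic measure of the disc slit along $I$, seen from the origin, dominates a constant multiple of Lebesgue measure on $I$. Therefore

$$\int_I(aN^2-\ln|h(k,z)|)\,dk\le C\,(aN^2-\ln|h(0,z)|).$$

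Together with (5.3), this yields

$$\int_0^{4\pi}\!\!\int_I(-\ln\Gamma_N)\,dk\,d\tau\le CN^2\ln N.$$

Apply Markov's inequality and the Borel–Cantelli lemma along the powers of two. For almost every $(\tau,k)$ and all large such $N$, we get $\Gamma_N\ge\exp[-N^2(\ln N)^{5/2}]$. All eigenvalues of the Gram matrix are at most $N$. So at least $N/2$ of them are no smaller than

$$\lambda_N=\exp[-3N(\ln N)^{5/2}]. \tag{5.4}$$

### 5.2 Growth of the dispersion

By (2.4),

$$\|W^{*s}U^*\psi_0\|^2=1-\eta\sum_{j<s}|\langle\psi_0,UW^j\psi_0\rangle|^2=Q(s).$$

We have $W^*U=1-(1-\kappa)U^*PU$ and $W^*\psi_0=\kappa U^*\psi_0$. Iterating these relations expresses $W^{*t}U^j\psi_0$ as a combination of $j+1$ vectors $W^{*s}U^*\psi_0$, with $s\ge t-j-1$ and coefficients of modulus at most 1. Since $Q$ does not increase,

$$\|W^{*t}U^j\psi_0\|^2\le\frac{2N^2\ell(t)}t,\qquad j<N\le t/2.$$

By (5.4), the span of these $N$ iterates contains a subspace of dimension at least $N/2$ on which

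$$\|W^{*t}\psi\|^2\le\frac{2N^3\ell(t)}{\lambda_Nt}\,\|\psi\|^2.$$

Let $t\ge N^4/\lambda_N$, and suppose that $\ell(t)<N/4$. Then $\langle\psi,K_t\psi\rangle\ge\|\psi\|^2/2$ on this subspace. This gives $\ell(t)\ge\operatorname{Tr}K_t\ge N/4$, a contradiction. Taking the largest admissible power of two for $N$, we obtain

$$\ell(t)\ge\frac{c\ln t}{(\ln\ln t)^{5/2}}. \tag{5.5}$$

If each level has probability at most $1/\Lambda$, with $\Lambda$ large, then at least half of the probability lies at $|m-m_0|>\Lambda/5$. Eqs. (5.2) and (5.5) thus prove the following.

**Theorem 2.** *For Lebesgue-almost every $(\tau,k)$, every $m_0$ and every $\kappa\in[0,1)$, the rotator measured only at its initial level $m_0$ satisfies, for all large $t$,*

$$\|\bar\rho_t\|\le\frac{(\ln\ln t)^3}{\ln t},\qquad \frac1t\sum_{j<t}\langle(m-m_0)^2\rangle_j\ge\frac{\ln^2t}{(\ln\ln t)^6}. \tag{5.6}$$

Some parameters must be excluded. At $\tau=2\pi$ we have $U^2=1$, and the state remains in the span of $\psi_0$ and $U\psi_0$.

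The power 2 of $\ln t$ is optimal whenever the unmeasured rotator is localized in the sense that $\sup_t|\langle m|U^t|m_0\rangle|\le Ce^{-c|m-m_0|}$. Indeed,

$$W^s\psi_0=U^s\psi_0-(1-\kappa)\sum_{j=1}^s\langle\psi_0,UW^{j-1}\psi_0\rangle\,U^{s-j}\psi_0.$$

Eq. (5.1) then gives $\langle m|\rho_t|m\rangle\le Ct^3e^{-2c|m-m_0|}$, and the dispersion is $O(\ln^2t)$.

## 6. Conclusions

The quantum anti-Zeno effect does not require measurement of the whole system. An arbitrarily weak repeated measurement of one level already produces unbounded spreading. For the random-phase map, at every nonzero kick strength, the state becomes the uniform mixture of about $\ln t/\gamma$ levels, whatever the initial state and the finite set of measured levels.

For the rotator we have proved a time-averaged lower bound of the same order, up to powers of $\ln\ln t$. The exact constant and profile for the rotator, and an explicit expression for $\gamma(k)$, are not obtained here.

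## References

1. B. Kaulakys, *Maps for analysis of nonlinear dynamics*, Nonlinear Analysis: Modelling and Control **2**, 43 (1998).
2. B. Kaulakys and V. Gontis, Phys. Rev. A **56**, 1131 (1997); quant-ph/9708024.
3. P. Facchi, S. Pascazio, and A. Scardicchio, Phys. Rev. Lett. **83**, 61 (1999).
4. J. Schenker, Commun. Math. Phys. **339**, 859 (2015).
5. T. L. M. Lezama and Y. Bar Lev, SciPost Phys. **12**, 174 (2022); arXiv:2108.08861.
6. *Local noise induces ultraslow-spreading probability plateaus in localized chains*, arXiv:2612.22596.
7. *Destruction of dynamic localization by local monitoring*, arXiv:2612.41761.
8. F. M. Izrailev, Phys. Rep. **196**, 299 (1990).
9. J. Bourgain, Ann. of Math. **156**, 249 (2002); Y. Shi and L. Wen, arXiv:2611.18320.
10. F. A. Grünbaum, L. Velázquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. **320**, 543 (2013); arXiv:1202.3903.
11. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
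12. A. Joye, Lett. Math. Phys. **72**, 51 (2005); E. Hamza, A. Joye, and G. Stolz, Math. Phys. Anal. Geom. **12**, 381 (2009); arXiv:0903.0028.
13. B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989); V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999).
14. G. M. Graf, J. Stat. Phys. **75**, 337 (1994).
15. K. Uchiyama, *A renewal theorem for relatively stable variables*, Bull. London Math. Soc. **52**, 1174 (2020); arXiv:1911.10889.
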